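\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\centerline{\bf\Large A Local Splitting Theorem for Ricci Curvature}

\vskip6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $\gamma:\R\to M$ be a geodesic in a complete Riemannian manifold, and let $U$ be the $R$-neighborhood of $\gamma$. We prove that if $\gamma$ minimizes length among curves in $U$ and if $\Ric\geq0$ on $U$, then $U$ splits isometrically along $\gamma$. No other curvature bound is assumed, inside or outside $U$. Cai, Galloway and Liu obtained this conclusion in 1994 when the sectional curvature of $U$ is nonnegative and bounded above. We also prove a quantitative version for long segments, and show that the uniform width of $U$ cannot be dispensed with.

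\setcounter{section}{-1}

\section{Introduction}

Let $M^n$ $(n\geq2)$ be a connected Riemannian manifold, and let $\gamma:\R\to M$ be a unit speed geodesic.
$$\text{\it Can the geometry near $\gamma$ alone force $M$ to split along $\gamma$?}\eqno{(0.1)}$$
The classical answers use all of $M$. Recall that $\gamma$ is a line if each of its segments is minimal. Extending Cohn-Vossen's theorem on surfaces, Toponogov showed that {\it a complete manifold with $\sec\geq0$ which contains a line is isometric to a product $\R\times N$} ([T]). Cheeger-Gromoll showed that {\it the same holds if $\Ric\geq0$} (Splitting Theorem, [CG]; see also [EH]). Later, Cheeger-Colding showed that {\it a ball is close to a ball in a product if it is centered on a long, almost minimal segment, and if the Ricci curvature is almost nonnegative on a ball containing the segment} (Almost Splitting Theorem, [CC]).

To make (0.1) precise, let $\gamma$ be defined on any interval. We call
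$$U_R(\gamma)=\{x\in M\mid |x\gamma|<R\}$$
the {\it $R$-tube} about $\gamma$. The tube is {\it complete} if the closed balls $\bar B(\gamma(t),r)$ are compact for all $t$ and all $r<R$. This is automatic when $M$ is complete. For an open set $U$, let $|xy|_U$ be the infimum of the lengths of curves in $U$ from $x$ to $y$. We say that $\gamma:\R\to U$ is a {\it line in $U$} if $|\gamma(s)\gamma(t)|_U=|s-t|$ for all $s,t$. A line in $U$ need not be a line in $M$.

The closest earlier work on (0.1) is the following pair of results.

\vskip2mm

\noindent{\bf Theorem 0.1 ([CGL]).} {\it Let $M$ be complete.

{\rm(i)} If $\Ric\geq0$ outside a compact set, and if $\gamma$ is a line of $M$ missing this set, then a neighborhood of $\gamma$ splits along $\gamma$.

{\rm(ii)} If $\gamma$ is a line in a tube $U$ on which the sectional curvature is nonnegative and bounded above, then $U$ splits along $\gamma$.}

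\vskip2mm

Part (i) treats Ricci curvature, but its hypothesis is global. Part (ii) is local, but it needs two-sided bounds on sectional curvature. This leaves the following problem, which to our knowledge has remained open.

\vskip2mm

\noindent{\bf Problem 0.2.} {\it Can the upper bound in {\rm(ii)} be removed? Can $\sec\geq0$ be replaced by $\Ric\geq0$?}

\vskip2mm

Our main result answers both questions at once.

\vskip2mm

\noindent{\bf Main Theorem.} {\it Let $\gamma:\R\to M$ be a unit speed geodesic whose tube $U=U_R(\gamma)$ is complete. If $\gamma$ is a line in $U$ and $\Ric\geq0$ on $U$, then there is an isometry $U\to\R\times N$ taking $\gamma(t)$ to $(t,o)$, where $N$ is an open ball of radius $R$ centered at $o$.}

\vskip2mm

\noindent{\bf Remark 0.3.} We add two comments on the hypotheses.

\noindent(0.3.1) $M$ itself may be incomplete. Thus, in any manifold with $\Ric\geq0$, a line which keeps a positive distance from the metric boundary has a product neighborhood.

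\noindent(0.3.2) The width of $U$ must be bounded below. For every continuous $r:\R\to(0,1]$ with $\inf r=0$, the theorem fails for the normal tube of radius $r(t)$, already on surfaces (see the Appendix).

\vskip2mm

The theorem applies in particular to closed geodesics.

\vskip2mm

\noindent{\bf Corollary 0.4.} {\it Let $W$ be an embedded normal tube of constant radius, with compact closure, about a simple closed geodesic $c$. Suppose that $\Ric\geq0$ on $W$, and that every iterate of $c$ is a shortest curve in its free homotopy class in $W$. Then the universal cover of $W$ splits along the lift of $c$.}

\vskip2mm

The proof is quantitative. It gives the following local forms of the Abresch-Gromoll excess estimate ([AG]) and of the estimates behind the Almost Splitting Theorem. We normalize $R=1$.

\vskip2mm

\noindent{\bf Theorem 0.5.} {\it There are constants $T_0=T_0(n)$ and $C=C(n)$ with the following property. Let $T\geq T_0$, and let $\gamma:[-T,T]\to M$ be a unit speed geodesic whose tube $U=U_1(\gamma)$ is complete. Suppose that
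$$\Ric\geq-T^{-2}\ \text{ on }U,\qquad |\gamma(-T)\gamma(T)|_U\geq2T-T^{-1}.$$
Put $o=\gamma(0)$, $r_0=\frac1{100}$ and $b_T^\pm(x)=|x\gamma(\pm T)|_U-T$. Then:

{\rm(i)} $b_T^++b_T^-\leq3T^{-1/(2n+2)}$ on $B(o,r_0)$;

{\rm(ii)} there is a harmonic function $h$ on $B(o,r_0/2)$ such that, with $B'=B(o,r_0/8)$,
$$\sup_{B'}|h-b_T^+|+\frac1{\vol B'}\int_{B'}\Big(\big||\nabla h|^2-1\big|+|\Hess h|^2\Big)\leq CT^{-1/(5n+5)}.$$}

These questions are left open by our argument.

\vskip2mm

\noindent{\bf Problem 0.6.} {\it Does the Main Theorem hold for Alexandrov or {\rm RCD} spaces? Is there a Lorentzian version in which the timelike convergence condition is assumed only near a timelike line?}

\vskip2mm

We close the introduction by comparing our proof with the classical one.

\vskip2mm

\noindent{\bf Remark 0.7.} (0.7.1) {\it The key point in the Splitting Theorem.} The Busemann functions of $\gamma$ are superharmonic because $\Ric\geq0$ along the asymptotic rays. In our setting, a shortest curve in the tube from a point near $\gamma$ to a remote point of $\gamma$ may reach the boundary of the tube. Then the comparison argument stops.

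\noindent(0.7.2) {\it The key point in the Main Theorem.} We replace length by an action over time $T$, with a potential $P$ that grows from $T^{-2}$ on $\gamma$ to $T$ halfway to the boundary. This keeps the minimizers inside the tube, at the price of a term $\int\Delta P$ in the second variation. We arrange that $\Delta P\leq k^2P$ with $k=36\log T$. Since $\gamma$ minimizes, $\int P$ is bounded by the excess itself. So a slightly shifted excess $F$ satisfies $\Delta F\leq k^2F$, and it is $O(T^{-1})$ at $\gamma(0)$. Over a distance $r$ this inequality loses a factor $e^{kr}=T^{36r}$, which is affordable for $r=\frac1{100}$.

Changing a variational problem in order to control the position of its minimizers is a familiar idea. See [Li] and [LUY] for minimal surfaces and $\mu$-bubbles, and [Le] for curves with a penalized action. Our use of barriers follows [Ca], [EH] and [AG], and the passage from the Laplacian estimates to part (ii) of Theorem 0.5 follows [CC].

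\section{The Laplacian Comparison Theorem}

We write $[px]$ for a minimal geodesic and $d_p$ for the distance from $p$. For a continuous $f$, the inequality $\Delta f(x)\leq a$ is understood in the barrier sense. That is, for each $\epsilon>0$ there is a smooth $f_\epsilon\geq f$ near $x$ with $f_\epsilon(x)=f(x)$ and $\Delta f_\epsilon(x)\leq a+\epsilon$. Lower bounds are defined by passing to $-f$.

\begin{theorem}[{[Ca]}]\label{cmp}
If $x\neq p$ and $\Ric\geq-(n-1)\kappa^2$ along some $[px]$, where $\kappa\geq0$, then
$$\Delta d_p(x)\leq(n-1)\big(|px|^{-1}+\kappa\big).$$
\end{theorem}

We also use a standard fact (see [I]). If $g$ is continuous and $\Delta f\leq g$ everywhere in the barrier sense, then $\Delta f\leq g$ in the sense of distributions.

\section{Preliminaries}

Throughout this section $\gamma$, $U$, $T$, $o$ and $b_T^\pm$ are as in Theorem 0.5. We take $T_0>\max\{100,n\}$ with $12\log T_0\geq n$, and put
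$$\rho(x)=|x\gamma|,\qquad Q=\{\rho\leq\tfrac34\},\qquad B_1=B(o,\tfrac1{10}),\qquad k=36\log T.$$
The set $Q$ is compact. By Theorem \ref{cmp},
$$\Delta d_p(x)\leq\frac n{|px|}\quad\text{if $0<|px|\leq1$ and some $[px]$ lies in $U$.}\eqno{(2.1)}$$

We first construct the potential.

\begin{lemma}\label{pot}
There is a smooth function $P$ on a neighborhood of $Q$ such that, on $Q$,
$$\tfrac12T^{12\rho^2-2}\leq P\leq2T^{12\rho^2-2}\qquad\text{and}\qquad\Delta P\leq k^2P.$$
\end{lemma}

\noindent{\bf Proof.} Put $K=12\log T\geq n$ and $P_0=T^{-2}e^{K\rho^2}$. For $x\in U$, let $p$ be a nearest point of $\gamma$. Then $[px]\subset U$, and $\rho^2\leq d_p^2$ with equality at $x$. By (2.1), $\Delta d_p^2(x)\leq2n+2\leq4n$, and the barriers for $d_p^2$ have gradient of norm at most $2$ at $x$. (If $x=p$, then $d_p^2$ is smooth near $x$ and the same bounds hold.) Hence
$$\Delta P_0\leq(4K^2+4nK)P_0\leq k^2P_0\quad\text{on }U.$$

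Choose a smooth relatively compact domain $\Omega$ with $Q\subset\Omega$ and $\bar\Omega\subset U$. Let $H_s$ be the semigroup generated by $\Delta-k^2$ on $\Omega$ with Dirichlet boundary conditions. Since $P_0$ is a positive supersolution, the parabolic maximum principle gives $H_sP_0\leq P_0$. Applying $H_{s'}$, we see that $H_sP_0$ is nonincreasing in $s$. Thus
$$(\Delta-k^2)H_sP_0=\partial_sH_sP_0\leq0\qquad(s>0).$$
The functions $H_sP_0$ are smooth, and they tend to $P_0$ uniformly on $Q$ as $s\to0$. Take $P=H_sP_0$ with $s$ small. \hfill$\Box$

\vskip2mm

For an $H^1$ curve $c:[0,T]\to Q$, define
$$A(c)=\int_0^T\Big(\tfrac12|c'|^2+\tfrac12+P(c)\Big)dt-T.$$
For $x\in B_1$, put
$$u^\pm(x)=\min\{A(c)\mid c(0)=x,\ c(T)=\gamma(\pm T)\},\qquad E=u^++u^-.$$
The minima are attained because $Q$ is compact. We let $c^\pm$ denote minimizers starting at $x$. We will use the two elementary inequalities
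$$\tfrac12|c'|^2+\tfrac12+P\geq|c'|+P,\qquad \tfrac12|c'|^2+\tfrac12+P\geq\sqrt{1+2P}\,|c'|.\eqno{(2.2)}$$
Together, $c^-$ and $c^+$ join $\gamma(-T)$ to $\gamma(T)$ in $U$. So their lengths satisfy
$$L(c^+)+L(c^-)\geq2T-T^{-1}.\eqno{(2.3)}$$

\begin{lemma}\label{basic}
{\rm(i)} For $x\in B_1$ we have $u^\pm(x)\geq b_T^\pm(x)$ and
$$0\leq\int_0^TP(c^+)\,dt+\int_0^TP(c^-)\,dt\leq E(x)+T^{-1}.$$

{\rm(ii)} We have $u^\pm(o)\leq2T^{-1}$. On $B_1$, the functions $u^\pm$ are $3$-Lipschitz and at most $\frac12$.
\end{lemma}

\noindent{\bf Proof.} (i) The first inequality in (2.2) gives
$$u^\pm(x)\geq L(c^\pm)-T+\int_0^TP(c^\pm)\,dt.$$
Now use $L(c^\pm)\geq|x\gamma(\pm T)|_U$ and (2.3).

(ii) Since $P\leq2T^{-2}$ on $\gamma$, the two halves of $\gamma$ have action at most $2T^{-1}$.

Let $u$ be $u^+$ or $u^-$. Take $x,y\in B_1$ with $u(x)\leq\frac12$, and put $s=|xy|$. A minimizer $c$ from $x$ satisfies
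$$\int_0^T|c'|^2dt\leq T+1.\eqno{(2.4)}$$
The geodesic $[yx]$ lies in $B(o,\frac15)$, where $P\leq1$. Run along $[yx]$ at unit speed, and then along $c$, reparametrized linearly on $[s,T]$. The first part contributes at most $\frac32s$ to the integral of $\frac12|c'|^2+P$. On the second part, the integral of $P$ does not increase, and that of $\frac12|c'|^2$ increases by at most $\frac s{T-s}\cdot\frac{T+1}2\leq s$. Hence $u(y)\leq u(x)+3s$.

Taking $x=o$ shows that $u\leq\frac12$ on $B_1$. So the estimate applies to all pairs $x,y\in B_1$. \hfill$\Box$

\begin{lemma}\label{inside}
For $x\in B_1$, the minimizers $c^\pm$ lie in $\{\rho<\frac34\}$.
\end{lemma}

\noindent{\bf Proof.} Otherwise one of them contains an arc of length at least $\frac14$ in $\{\rho\geq\frac12\}$. On this arc $P\geq T/2$, so $\sqrt{1+2P}\geq10$. By the second inequality in (2.2) and by (2.3),
$$E(x)\geq L(c^+)+L(c^-)-2T+\tfrac94\geq\tfrac94-T^{-1}.$$
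But $E(x)\leq1$ by Lemma \ref{basic}. \hfill$\Box$

\vskip2mm

We can now estimate the Laplacians. Put
$$F=E+2T^{-1}.$$
By Lemma \ref{basic}, $F$ is positive and $6$-Lipschitz on $B_1$, and $F(o)\leq6T^{-1}$.

\begin{lemma}\label{lap}
On $B_1$ we have $\Delta u^\pm\leq k^2F$ and $\Delta F\leq k^2F$.
\end{lemma}

\noindent{\bf Proof.} Fix $x\in B_1$, and let $c$ be $c^+$ or $c^-$. By Lemma \ref{inside}, $c$ is an unconstrained critical point of $A$, so it is smooth. For $v\in T_xM$, let $V$ be the parallel field along $c$ with $V(0)=v$. Put
$$\varphi(t)=1-t/T,\qquad c_v(t)=\exp_{c(t)}\big(\varphi(t)V(t)\big).$$
For small $v$, the curve $c_v$ lies in $Q$ and joins $\exp_xv$ to $c(T)$. Therefore $f(\exp_xv)=A(c_v)$ defines a smooth upper barrier at $x$ for the corresponding function $u^\pm$.

The curves $s\mapsto c_{sv}(t)$ are geodesics, so the second variation has no acceleration terms. This holds whether or not $c$ is a geodesic, and we get
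$$\Hess f(v,v)=\int_0^T\Big(T^{-2}|v|^2-\varphi^2\langle R(V,c')c',V\rangle+\varphi^2\Hess P(V,V)\Big)dt.$$
Sum over an orthonormal basis of $T_xM$. Using $\Ric\geq-T^{-2}$, (2.4) and Lemma \ref{pot}, we obtain
$$\Delta f(x)=\frac nT+\int_0^T\varphi^2\big(\Delta P-\Ric(c',c')\big)dt\leq\frac{n+2}T+k^2\int_0^TP(c)\,dt.$$
The right side is positive. By Lemma \ref{basic}(i), the sum of the right sides for $c^+$ and $c^-$ is at most
$$\frac{2(n+2)}T+k^2\big(F(x)-T^{-1}\big).$$
This is at most $k^2F(x)$, because $k^2\geq2(n+2)$. Both assertions follow. \hfill$\Box$

\section{Proof of the Main Theorem}

The proof has three parts. Part a shows that $F$ is small on a ball whose radius does not depend on $T$. Part b deduces the Main Theorem and Corollary 0.4. Part c completes the proof of Theorem 0.5.

\vskip3mm

\noindent{\bf Part a.} On the smallness of the excess.

\vskip2mm

We keep the notation of Section 2. Recall that $r_0=\frac1{100}$, and put
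$$\beta=3k^2T^{-1/(2n+2)}.$$
Note that $\beta\to0$ as $T\to\infty$.

\begin{prop}\label{key}
On $B(o,r_0)$ we have $F\leq3T^{-1/(2n+2)}$. Consequently, on this ball,
$$|u^++u^-|\leq\beta,\qquad 0\leq u^\pm-b_T^\pm\leq\beta,\qquad\Delta u^\pm\leq\beta.$$
\end{prop}

\noindent{\bf Proof.} Fix $y\in B(o,r_0)$, and put $a=F(y)$ and $t_0=a/12$. The Lipschitz bound gives $a\leq6T^{-1}+6r_0$, so $t_0<r_0$. It also gives $F\geq a/2$ on $\bar B(y,t_0)$. If $o$ lies in this ball, then $a\leq12T^{-1}$ and we are done.

Otherwise, $o$ lies in the annulus $D=\{t_0<d_y<2r_0\}\subset B_1$. Put
$$\psi(t)=(t_0/t)^ne^{-kt},\qquad w=\frac a2\big(\psi(d_y)-\psi(2r_0)\big).$$
We have $\psi'<0$ and
$$\psi''+\frac nt\psi'=\Big(k^2+\frac{nk}t+\frac n{t^2}\Big)\psi\geq k^2\psi.$$
So (2.1) gives $\Delta w\geq k^2w$ on $D$. By Lemma \ref{lap},
$$\Delta(F-w)\leq k^2(F-w)\quad\text{on }D.$$
Hence $F-w$ has no negative minimum in $D$. On $\partial D$ we have $w\leq F$, because $w\leq a/2$ on the inner sphere and $w=0$ on the outer one. It follows that $F(o)\geq w(o)$.

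Since $|yo|<r_0$, $\psi(2r_0)\leq\frac12\psi(r_0)$ and $t_0/r_0\geq a$, we get
$$6T^{-1}\geq\frac a2\big(\psi(r_0)-\psi(2r_0)\big)\geq\frac14a^{n+1}e^{-kr_0}=\frac14a^{n+1}T^{-0.36}.$$
Thus $a^{n+1}\leq24T^{-1/2}$, and so $a\leq3T^{-1/(2n+2)}$.

The remaining assertions follow from Lemma \ref{basic}(i), Lemma \ref{lap} and the inequality $b_T^++b_T^-\geq-T^{-1}$. \hfill$\Box$

\vskip3mm

\noindent{\bf Part b.} On lines.

\vskip2mm

Now let $\gamma$ and $U=U_R(\gamma)$ be as in the Main Theorem. Write $\rho(x)=|x\gamma|$ and $U_r=U_r(\gamma)$. Define the Busemann functions of the tube by
$$b^\pm(x)=\lim_{t\to\infty}\big(|x\gamma(\pm t)|_U-t\big).$$
The limits are monotone, and they are finite because $\gamma$ is a line in $U$. The functions $b^\pm$ are $1$-Lipschitz for $|\cdot|_U$, and
$$b^++b^-\geq0\ \text{ on }U,\qquad b^\pm(\gamma(t))=\mp t.\eqno{(3.1)}$$
We call an open subset of $U$ {\it good} if, on it, $b^++b^-=0$ and $b^+$ is smooth with parallel gradient of norm one.

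\begin{lemma}\label{thin}
The tube $U_{R/100}$ is good.
\end{lemma}

\noindent{\bf Proof.} We may assume that $R=1$. Shifting the parameter of $\gamma$ changes $b^\pm$ by opposite constants, so it suffices to consider $B(\gamma(0),r_0)$.

For large $T$, the segment $\gamma|_{[-T,T]}$ satisfies the hypotheses of Theorem 0.5 in its own $1$-tube, which lies in $U$. The resulting functions satisfy
$$b^\pm\leq b_T^\pm\leq u^\pm.$$
By Proposition \ref{key} and (3.1), $b^++b^-=0$ on $B(\gamma(0),r_0)$, and $u^\pm\to b^\pm$ uniformly there as $T\to\infty$. Since $\Delta u^\pm\leq\beta\to0$, both $b^+$ and $b^-=-b^+$ are superharmonic in the sense of distributions. Hence $b^+$ is harmonic, and so it is smooth.

Let $S$ be a small sphere of radius $s$ about a point $x$ of the ball. For large $t$ we have $|x\gamma(t)|_U=s+\min_{z\in S}|z\gamma(t)|_U$. Therefore $b^+(x)=s+\min_Sb^+$, which shows that $|\nabla b^+|=1$. Bochner's formula now reads
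$$0=|\Hess b^+|^2+\Ric(\nabla b^+,\nabla b^+),$$
and so $\Hess b^+=0$. \hfill$\Box$

\begin{lemma}\label{prod}
Suppose that $U_r$ is good, where $0<r\leq R$. Then the flow $\Phi_s$ of $X=-\nabla b^+$ on $U_r$ is defined for all $s\in\R$ and preserves $\rho$. Moreover, $(s,y)\mapsto\Phi_s(y)$ is an isometry $\R\times N\to U_r$, where $N=\{b^+=0\}\cap U_r$ is an open ball of radius $r$ centered at $\gamma(0)$.
\end{lemma}

\noindent{\bf Proof.} Let $x\in U_r$. Since $\gamma$ is a line in $U$, any two parameters $t$ with $|x\gamma(t)|<R$ differ by less than $2R$. So $x$ has a nearest point $\gamma(t)$. Let $\sigma=[\gamma(t)x]$, which lies in $U_r$. At its initial point, $\sigma$ is perpendicular to $X=\gamma'$. As $X$ is parallel, $\sigma$ is perpendicular to $X$ everywhere. Hence $b^+=-t$ along $\sigma$.

The flow of $X$ consists of local isometries. As long as it is defined on $\sigma$, it carries $\sigma$ to a geodesic of length $\rho(x)$ starting at $\gamma(t+s)$. This geodesic lies in $\bar B(\gamma(t+s),\rho(x))$. For bounded $s$, these balls lie in a compact subset of $U_r$. So the flow is defined for all $s$, and $\rho(\Phi_sx)\leq\rho(x)$. Reversing the flow gives equality.

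Since $b^+\circ\Phi_s=b^+-s$ and $X$ is a parallel unit field, the map in the statement is an isometry. Finally, if $x\in N$, then $t=0$ and $\sigma\subset N$. So the distance in $N$ from $\gamma(0)$ to $x$ is $\rho(x)$. \hfill$\Box$

\vskip2mm

\noindent{\bf Proof of the Main Theorem.} Let $r\leq R$ be the largest radius for which $U_r$ is good. It is positive by Lemma \ref{thin}. By Lemma \ref{prod}, it suffices to show that $r=R$. Suppose that $R'=R-r>0$.

For $x\in U_r$, consider the geodesic $\gamma_x(t)=\Phi_t(x)$. We have $b^\pm(\gamma_x(t))=b^\pm(x)\mp t$, so $\gamma_x$ is a line in $U$. Since $\rho<r$ is constant along $\gamma_x$, the tube $U'=U_{R'}(\gamma_x)$ is complete and lies in $U$. Thus $\gamma_x$ and $U'$ satisfy the hypotheses of the Main Theorem. Let $b_x^\pm$ be their Busemann functions.

For $y\in U'$ and $t>0$,
$$b^\pm(y)\leq b^\pm(\gamma_x(\pm t))+|y\gamma_x(\pm t)|_{U'}.$$
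Letting $t\to\infty$ gives
$$b^\pm\leq b^\pm(x)+b_x^\pm\quad\text{on }U'.\eqno{(3.2)}$$
By Lemma \ref{thin}, the two right sides add up to zero on $B(x,R'/100)$. By (3.1), both inequalities in (3.2) are equalities on this ball. Hence the ball is good.

As $x$ ranges over $U_r$, these balls cover $U_{r+R'/100}$. This contradicts the choice of $r$. \hfill$\Box$

\vskip2mm

\noindent{\bf Proof of Corollary 0.4.} Let $\ell$ be the length of $c$, and let $\gamma$ be its lift to the universal cover $\tilde W$. By Gauss's Lemma, $\tilde W$ is a complete tube about $\gamma$.

Suppose that some curve in $\tilde W$ from $\gamma(s)$ to $\gamma(t)$, where $s<t$, is shorter than $t-s$. Continue it along $\gamma$ to $\gamma(s+m\ell)$, with $m\ell>t-s$. Its projection is freely homotopic in $W$ to the $m$-th iterate of $c$, and is shorter. This is excluded. So $\gamma$ is a line in $\tilde W$, and the Main Theorem applies. \hfill$\Box$

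\vskip3mm

\noindent{\bf Part c.} On long segments.

\vskip2mm

\noindent{\bf Proof of Theorem 0.5.} Part (i) follows from Proposition \ref{key}, since $b_T^++b_T^-\leq E\leq F$. We prove (ii). Below, $C$ denotes constants depending only on $n$. Volumes of the concentric balls that occur are comparable by the Bishop-Gromov inequality.

Choose a smooth domain $D$ with $B(o,r_0/2)\subset D$ and $\bar D\subset B(o,r_0)$. Let $h$ be harmonic on $D$ with $h=u^+$ on $\partial D$. Put $z=\gamma(\frac1{10})$. Since $[oz]\subset U$, the hypothesis on $\gamma$ gives $|oz|\geq\frac1{10}-T^{-1}$. So $0.08\leq d_z\leq0.11$ on $D$. By (2.1), the function $v=d_z^{-n}$ satisfies $0<v\leq C$ and $\Delta v\geq1$ on $D$.

By Proposition \ref{key}, the functions $u^\pm-\beta v$ are superharmonic. On $\partial D$ they are at least $\pm h-C\beta$, so $u^\pm\geq\pm h-C\beta$ on $D$. Combining this with $u^++u^-\leq\beta$ and $|u^+-b_T^+|\leq\beta$, we find that $w=b_T^+-h$ satisfies
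$$m=\sup_D|w|\leq C\beta.$$

The point $\gamma(T)$ lies outside $\bar B(o,\frac12)$, again by the hypothesis on $\gamma$. So, for $x\in D$,
$$b_T^+(x)=\min\{|xy|+b_T^+(y)\mid y\in\partial B(o,\tfrac12)\}.$$
It follows that $|\nabla b_T^+|=1$ almost everywhere on $D$, and that $\Delta w=\Delta b_T^+\leq3n$ by (2.1).

Let $0\leq\phi\leq1$ be a Lipschitz cut-off supported in $B(o,r_0/2)$, equal to $1$ on $B''=B(o,r_0/4)$, with $|\nabla\phi|\leq C$. Testing $\Delta w\leq3n$ against $\phi^2(m-w)$ gives
$$\int\phi^2|\nabla w|^2\leq4m\int\phi|\nabla w||\nabla\phi|+6nm\int\phi^2.$$
Hence $\int_{B''}|\nabla w|^2\leq C\beta\vol B''$, and therefore
$$\int_{B''}\big||\nabla h|^2-1\big|\leq C\sqrt\beta\,\vol B''.$$

By [CC, Theorem 6.33], there is a smooth cut-off $0\leq\chi\leq1$, supported in $B''$ and equal to $1$ on $B'$, with $|\Delta\chi|\leq C$. Bochner's formula gives
$$\int\chi|\Hess h|^2\leq\frac12\int\Delta\chi\,\big(|\nabla h|^2-1\big)+T^{-2}\int\chi|\nabla h|^2\leq C\sqrt\beta\,\vol B''.$$
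Since $\sqrt\beta\leq CT^{-1/(5n+5)}$, part (ii) follows. \hfill$\Box$

\vskip8mm

\noindent{\bf\Large Appendix}

\vskip4mm

\noindent{\bf A.1.} On tubes of variable width

\vskip2mm

\noindent{\bf Proposition A.1.} {\it Let $r:\R\to(0,1]$ be continuous with $\inf r=0$. There is a complete metric on $\R^2$ with the following properties. The curve $\gamma(t)=(t,0)$ is a unit speed geodesic, and $W=\{|y|<r(t)\}$ is its normal tube of radius $r(t)$. The curvature is nonnegative on $W$, and $\gamma$ is a line in $W$. No neighborhood of $\gamma$ splits.}

\vskip2mm

\noindent{\bf Proof.} For $0<Y\leq1$, put
$$L(Y)=1+\min\{|t|\mid r(t)\leq Y/2\},\qquad \lambda(Y)=\sqrt{L(Y)^2+Y^2/4}-L(Y).$$
Then $\lambda$ is positive, nondecreasing and at most $\frac12$. Choose a smooth even function $\psi:\R\to[0,\frac12]$ with $\psi(0)=0$ and
$$0<\psi''(y)\leq\lambda(|y|)\quad\text{for }0<|y|\leq1.$$
Then $\psi$ is increasing on $[0,1]$, and $\psi(Y)\leq\lambda(Y)$. Let $a:\R\to[0,1]$ be smooth, supported in $(0,1)$ and not identically zero. Define
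$$g=\big(1-a(t)\psi(y)\big)^2dt^2+dy^2.$$
The curvature of $g$ is $a\psi''/(1-a\psi)$. It is nonnegative on $W$, and it is positive at points arbitrarily close to $\gamma$. So no neighborhood of $\gamma$ splits.

It remains to show that $\gamma$ is a line in $W$. Let $c$ be a curve in $W$ joining two points of $\gamma$. We may prolong $c$ along $\gamma$ in both directions as far as we wish. Let $Y$ be the maximum of $|y|$ over the part of $c$ with $t\in[0,1]$. If $Y=0$, then $g=dt^2+dy^2$ along $c$, and there is nothing to prove.

If $Y>0$, prolong $c$ so that it also passes a value $t_1$ with $|t_1|=L(Y)-1$ and $r(t_1)\leq Y/2$. Then $c$ contains two points whose $t$-coordinates differ by at most $L(Y)$ and whose $y$-coordinates differ by at least $Y/2$. Along $c$ we have
$$g\geq d\tau^2+dy^2,\qquad\text{where }d\tau=\big(1-a(t)\psi(Y)\big)dt.$$
Let $\delta t$ and $\delta\tau$ be the increments between the endpoints of $c$. Computing in the flat $(\tau,y)$-plane, we see that the length of $c$ is at least
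$$\delta\tau+\lambda(Y)\geq\delta t-\psi(Y)+\lambda(Y)\geq\delta t.\eqno{\Box}$$

\vskip4mm

\noindent{\bf\Large References}

\begin{description}
\item[{[AG]}] U. Abresch and D. Gromoll, On complete manifolds with nonnegative Ricci curvature, J. Amer. Math. Soc. 3 (1990).
\item[{[Ca]}] E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, Duke Math. J. 25 (1958).
\item[{[CC]}] J. Cheeger and T. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996).
\item[{[CG]}] J. Cheeger and D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, J. Differential Geom. 6 (1971).
\item[{[CGL]}] M. Cai, G. Galloway and Z. Liu, Local splitting theorems for Riemannian manifolds, Proc. Amer. Math. Soc. 120 (1994).
\item[{[EH]}] J. Eschenburg and E. Heintze, An elementary proof of the Cheeger-Gromoll splitting theorem, Ann. Global Anal. Geom. 2 (1984).
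\item[{[I]}] H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions, Funkcial. Ekvac. 38 (1995).
\item[{[Le]}] N. Lebedeva, The boundary conjecture for Alexandrov spaces, arXiv:2612.22842.
\item[{[Li]}] G. Liu, 3-manifolds with nonnegative Ricci curvature, Invent. Math. 193 (2013).
\item[{[LUY]}] M. Lesourd, R. Unger and S.-T. Yau, The positive mass theorem with arbitrary ends, J. Differential Geom. 128 (2024).
\item[{[T]}] V. A. Toponogov, Riemannian spaces containing straight lines, Dokl. Akad. Nauk SSSR 127 (1959).
\end{description}

\end{document}
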